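\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}\newcommand{\q}{\mathfrak q}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}\newcommand{\cN}{\mathcal N}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\tC}{\widetilde C}
\newcommand{\dst}{d_{\mathrm{st}}}\newcommand{\ad}{\operatorname{ad}}
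\newcommand{\gr}{\operatorname{gr}}\newcommand{\wt}{\operatorname{wt}}
\newcommand{\osp}{\mathfrak{osp}}\newcommand{\ssl}{\mathfrak{sl}}

\title{Supersymmetric W-algebras and Screening Operators at All Non-critical Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at every non-critical level and for every $\osp(1|2)$ embedding, a supersymmetric (SUSY) W-algebra is the intersection of the SUSY W-algebras of the Levi subalgebras of relative rank at most two. We deduce that Song's description by screening operators, known for generic level, holds at every irrational level. It does not hold at every level: for the principal SUSY W-algebras of $\ssl(n+1|n)$ and $D(2,1;\alpha)$ we determine exactly where it fails.
\end{abstract}
\maketitle

\section{Introduction}

W-algebras are defined by quantum Hamiltonian reduction, but most computations with them pass through a free field realization. Feigin and Frenkel \cite{FF} identified the principal W-algebra of generic level with the common kernel of screening operators on a Heisenberg vertex algebra. Genra \cite{Gen17} extended this to Lie superalgebras and arbitrary even nilpotent elements.

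The SUSY W-algebra $W^k(\bar\g,f)$ of \cite{MRS} is attached to a basic simple Lie superalgebra $\g$ and the odd nilpotent element $f$ of an $\osp(1|2)$ subalgebra. This subalgebra grades $\g$. Let $\Pi_{1/2}$ be the set of simple roots of degree $\frac12$, and put $\kappa=k+h^\vee$. The Miura map $\mu_k$ sends $W^k(\bar\g,f)$ to the SUSY affine vertex algebra $V_0$ of $\g_0$, and each $\alpha\in\Pi_{1/2}$ gives a screening operator $S_\alpha$ on $V_0$. The main theorem of Song \cite[Theorem 1.1]{Song} states that, for generic $k$, the map $\mu_k$ is injective and
\begin{equation}\label{eq:scr}
\mu_k\big(W^k(\bar\g,f)\big)=\bigcap_{\alpha\in\Pi_{1/2}}\ker S_\alpha .
\end{equation}
It follows that a principal SUSY W-algebra of generic level is an intersection of algebras of small rank \cite[Theorem 1.2]{Song}. The generic levels are not identified there. SUSY W-algebras have since been compared with ordinary ones (see \cite{GSS} and the account in \cite[Section 1]{CKLSS}), but the screening descriptions in the later work known to us, such as \cite{AFN,Tan}, are still stated for generic level.

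Our main result describes the image of $\mu_k$ with no genericity assumption. For $I\subset\Pi_{1/2}$, let $\lv_I$ be the Levi subalgebra obtained by adjoining the simple roots in $I$ to $\g_0$. Its SUSY W-algebra $W_I$ also embeds in $V_0$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
For every $\g$, every $f$ and every $k\ne-h^\vee$, we have
\[
W^k(\bar\g,f)=\bigcap_{I\subset\Pi_{1/2},\ |I|\le2}W_I\qquad\text{inside }V_0 .
\]
\end{theorem}

The question of when \eqref{eq:scr} holds then has an explicit sufficient answer.

\begin{theorem}[Theorem \ref{thm:screening}]\label{thm:B}
Let $\kappa\neq0$. The equality \eqref{eq:scr} holds unless $(\xi|\xi+2\rho)\in\kappa\ZZ_{>0}$ for some $\xi$ in the root lattice of some $\lv_I$ with $|I|\le2$. In particular, if the invariant form is rational on the roots, then \eqref{eq:scr} holds for every $f$ and every $\kappa\in\CC\setminus\QQ$.
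\end{theorem}

The form can be normalized to be rational on the roots unless $\g=D(2,1;\alpha)$ with $\alpha\notin\QQ$. One might hope that \eqref{eq:scr} holds at all non-critical levels. The next theorem shows that it does not, and that the word ``irrational'' in Theorem \ref{thm:B} cannot be improved in general.

\begin{theorem}[Corollary \ref{cor:principal} and Theorem \ref{thm:exact}]\label{thm:C}
Let $f$ be principal, $\g\ne\osp(1|2)$ and $\kappa\ne0$.
\begin{enumerate}
\item $W^k(\bar\g,f)$ is an intersection of principal SUSY W-algebras of $\ssl(2|1)$ and $\osp(3|2)$, tensored with SUSY Heisenberg vertex algebras, one for each edge of the Dynkin diagram.
\item Let $\g=\ssl(n+1|n)$ or $D(2,1;\alpha)$. Then \eqref{eq:scr} holds if and only if $\kappa/(\beta|\beta')\notin\QQ_{>0}$ for every pair $\beta,\beta'$ of adjacent simple roots.
\end{enumerate}
\end{theorem}

Thus for $\ssl(n+1|n)$ with $n\geq2$, and for $\osp(4|2)$, the equality \eqref{eq:scr} holds exactly at the irrational levels. We do not determine the exact set of exceptional rational levels in the remaining cases. Theorem \ref{thm:A} applies at those levels all the same.

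Several ideas below come from earlier work. Braverman, Finkelberg and Nakajima \cite{BFN} showed by a codimension two argument that an integral form of the principal W-algebra of a simply-laced Lie algebra is an intersection of Virasoro--Heisenberg algebras. Theorem \ref{thm:A} is in the same spirit, but it concerns each fixed level, superalgebras and arbitrary $f$. The maps to Levi subalgebras are SUSY versions of Genra's parabolic induction \cite{Gen20}. We study them through Li's filtration and arc spaces, as Nakatsuka \cite{Nak} did for the injectivity of the Miura map, and we do not claim that injectivity as new. Section \ref{sec:explicit} adapts Kostant's Casimir argument \cite{Kos}. For two fermionic screenings at integer parameter, the enlarged kernel was studied by Semikhatov and Tipunin \cite{ST}. The dual screening current of Section \ref{sec:principal} appears there and in \cite{LS}, and iterated screening integrals were evaluated with Jack polynomials in \cite{AMOS}.

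The paper is organized as follows. Section \ref{sec:prelim} fixes notation and defines the algebras $W_I$. Sections \ref{sec:intersection} and \ref{sec:explicit} prove Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:principal} treats the principal case. The appendix contains two longer proofs.

\section{Supersymmetric W-algebras}\label{sec:prelim}

\subsection{Notations}
Throughout, $\kappa=k+h^\vee\ne0$. Let $(\cdot|\cdot)$ be a nondegenerate even invariant form on $\g$. Let $H$ be the Cartan element of the given $\osp(1|2)$, and let $\g=\bigoplus_j\g_j$ be the grading by $\ad\frac H2$, so that $f\in\g_{-1/2}$. Put $\n=\g_{>0}$. By the representation theory of $\osp(1|2)$, the map $\ad f$ is injective on $\n$, we have $[f,\g_0]=\g_{-1/2}$, and $\n$ is generated by $\g_{1/2}$.

Fix a Cartan subalgebra $\h\ni H$ and a positive system containing the roots of $\n$. The simple roots then have degree $0$ or $\frac12$, and we write $\Pi=\Pi_0\sqcup\Pi_{1/2}$. The algebra $\g$ is graded by the free abelian group $Q$ on $\Pi$; for $\mathfrak{psl}(n|n)$ this grading is inherited from $\mathfrak{gl}(n|n)$. Let $(\rho|\cdot)$ be the linear form on $Q$ with $2(\rho|\alpha)=(\alpha|\alpha)$ for $\alpha\in\Pi$.

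For $I\subset\Pi_{1/2}$, let $\lv_I$ be the sum of the components of $\g$ with degree in $\ZZ(\Pi_0\cup I)$. Put $\n_I=\n\cap\lv_I$ and $\q_I=\lv_I+\g_{\le0}$, and let $f_I$ be the component of $f$ in $\lv_I$. Then $[f-f_I,\n_I]=0$. Indeed, this bracket lies in $\g_{\geq0}$ and in the nilradical of $\q_I$, and the latter is contained in $\g_{<0}$.

\begin{definition}
A family $\cI$ of subsets of $\Pi_{1/2}$ is \emph{sufficient} if
\begin{enumerate}[(a)]
\item each simple root of the even part $\g_{\bar0}$ is a root of some $\lv_I$ with $I\in\cI$;
\item if $\g$ has isotropic roots, then so does some $\lv_I$ with $I\in\cI$.
\end{enumerate}
For $\g=\mathfrak{psl}(2|2)$ we also require $\Pi_{1/2}\in\cI$.
\end{definition}

\begin{lemma}\label{lem:suff}
The subsets with at most two elements form a sufficient family.
\end{lemma}
\begin{proof}
The element $H$ is the dominant neutral element of an $\ssl(2)$ triple in $\g_{\bar0}$. By Dynkin's theorem the simple roots of $\g_{\bar0}$ have degree at most $1$, which gives (a). If $\g$ has isotropic roots, then $\Pi$ contains one, which gives (b). For $\mathfrak{psl}(2|2)$, the equality $|\Pi_{1/2}|=3$ would force $\g_0=\h$ and $\dim\g_{1/2}>\dim\g_0$, contradicting the injectivity of $\ad f$.
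\end{proof}

\subsection{The BRST complex}
We follow the conventions of \cite[Section 4]{Song}. Let $\{u_\beta\}$ be a basis of root vectors of $\n$. The complex $\tC$ is the SUSY vertex algebra freely generated by the building blocks $J_a$, $a\in\g_{\le0}$, and the ghosts $\phi^\beta$. We write $D$ for its odd derivation, so $D^2=\partial$. The differential is $d=\dst+d_f$, where
\begin{equation}\label{eq:d}
\begin{aligned}
\dst J_a&=\sum_\beta(-1)^{(p(a)+1)p(\beta)}:\!\phi^\beta J_{\pi_{\le0}[u_\beta,a]}\!:-\,\kappa\sum_\beta(-1)^{p(\beta)}(u_\beta|a)D\phi^\beta,\\
d_fJ_a&=\sum_\beta(-1)^{(p(a)+1)p(\beta)}(f|[u_\beta,a])\phi^\beta .
\end{aligned}
\end{equation}
Here $p$ denotes parity and $\pi_{\le0}$ is the projection onto $\g_{\leq0}$. On the ghosts, $d_f$ vanishes and $\dst$ is the Chevalley--Eilenberg differential of $\n$. The $J_a$ with $a\in\g_0$ generate the SUSY affine vertex algebra $V_0$ of $\g_0$ for the form $\kappa(\cdot|\cdot)$.

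The algebra $\tC$ is $Q$-graded: $J_a$ has the degree of $a$, and $\phi^\beta$ has degree $-\beta$. It carries three more gradings, given for $a\in\g_{-j}$ and $u_\beta\in\g_j$ by
\[
\begin{array}{l|ccc}
&J_a&\phi^\beta&D\\\hline
\text{charge}&0&1&0\\
\text{weight }\wt&2j&2j&0\\
\text{conformal weight }\Delta&j+\frac12&j&\frac12
\end{array}
\]
Each $\Delta$-eigenspace is finite-dimensional. Both differentials preserve $\Delta$ and raise the charge by $1$. The differential $\dst$ preserves the $Q$-degree and $\wt$, while $d_f$ raises $\wt$ by $1$. We use the following known facts.
\begin{enumerate}[(F1)]
\item $W^k(\bar\g,f)$ is the algebra of $d$-cocycles of charge $0$ in $\tC$. As a SUSY vertex algebra, it is freely generated by one element of conformal weight $j+\frac12$ for each basis vector of $\ker(\ad f)\cap\g_{-j}$ \cite{MRS}.
\item The full BRST complex $C\supset\tC$ has a conformal vector of charge $0$ and weight $0$ which is a $d$-cocycle and induces the grading $\Delta$ \cite[Section 4.3]{Song}. By homogeneity it is a $\dst$-cocycle.
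\item The inclusion $\tC\subset C$ is a quasi-isomorphism for $\dst$. As in \cite{MRS}, this holds because $C$ is the tensor product of $\tC$ with the acyclic complex generated by the antighosts $\phi_\beta$ and the $\dst\phi_\beta$.
\end{enumerate}

\subsection{Levi subalgebras and Miura maps}
In the $Q$-degree of any generator, the elements of $\Pi_{1/2}$ have nonpositive coefficients. Let $\tC_I$ be the part of $\tC$ with degree in $\ZZ(\Pi_0\cup I)$. It is freely generated by the $J_a$ and $\phi^\beta$ belonging to $\lv_I$, and the remaining components of $\tC$ form a $d$-stable ideal. So $\tC_I$ is a quotient complex of $\tC$ with differential $\dst+d_{f_I}$. It is the BRST complex of $(\lv_I,f_I)$.

Let $W_I$ be its algebra of cocycles of charge $0$, and let $\mu_I:W_I\to V_0$ be the projection onto weight $0$. For $I=\Pi_{1/2}$ we obtain $W:=W^k(\bar\g,f)$ and the Miura map $\mu_k$. Since $\mu_k$ factors through $W_I$,
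\begin{equation}\label{eq:incl}
\mu_k(W)\subset\mu_I(W_I)\qquad\text{for all }I.
\end{equation}

\subsection{Screening operators}\label{sec:scr}
The weight $1$ part of $H^1(\tC,\dst)$ is a direct sum $\bigoplus_{\alpha\in\Pi_{1/2}}M_\alpha$, where $M_\alpha$ has degrees in $-\alpha+\ZZ\Pi_0$. The screening operator $S_\alpha:V_0\to M_\alpha$ is the $\alpha$-component of the map $v\mapsto[d_fv]$.

These are the operators of \cite{Song}. Indeed, $\dst$ is $V_0$-linear and $\kappa\ne0$. So the relations $D^i\dst J_a=0$ for $a\in\g_{-1/2}$ eliminate the derivatives of the ghosts one at a time, and they impose nothing else. Hence $M_\alpha\simeq V_0\otimes\bigoplus_{\beta\in\alpha+\ZZ\Pi_0}\CC\phi^\beta$. When $\g_0=\h$, the module $M_\alpha$ is a Fock module, and $S_\alpha$ is a nonzero multiple of $\int e^{-\frac1\nu\int\alpha(Z)}dZ$ with $\nu=\sqrt\kappa$. This is computed in \cite[Appendix A.3]{Song} from the relation just used, so it is valid for all $\kappa\neq0$.

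\section{SUSY W-algebras as intersections}\label{sec:intersection}

For an affine superscheme $\cX$, we write $\cO(\cX)$ for its ring of functions, $\cX_\infty$ for its arc space, and $\mathsf X$ for its reduced space.

\subsection{Li's filtration}
Let $F^p$ be Li's decreasing filtration \cite{Li}. On $\tC_I$, the space $F^p$ is spanned by the normally ordered monomials containing at least $p$ derivatives $\partial$. The associated graded algebra $\gr\tC_I$ is the free differential supercommutative algebra on the $J_a$, $DJ_a$, $\phi^\beta$ and $D\phi^\beta$. If $v\in F^p\setminus F^{p+1}$, we call $p$ the \emph{Li degree} of $v$, and we call the class of $v$ in $F^p/F^{p+1}$ its \emph{symbol}.

Let $\theta$ be an odd variable. Choose dual bases $\{v_i\}$ of $\lv_I\cap\g_{\le0}$ and $\{v^i\}$ of $\lv_I\cap\g_{\ge0}$, and put
\[
X=\sum_i s_i\,v^i\otimes(J_{v_i}+\theta DJ_{v_i}),\qquad
\mathbf c=\sum_\beta s_\beta^{-1}u_\beta\otimes(\phi^\beta+\theta D\phi^\beta).
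\]
Here $s=1$ for an even vector and $s=\sqrt{-1}$ for an odd one. In $\gr\tC_I$ the formulas \eqref{eq:d} become
\begin{equation}\label{eq:gauge}
dX=-[\kappa\partial_\theta+\sqrt{-1}f+X,\ \mathbf c],
\end{equation}
and $d$ commutes with $\partial$ (compare \cite{Suh}). In this section and in Appendix \ref{app:descent} we absorb the factor $\sqrt{-1}$ into $f$.

Let $\cP_I$ be the affine superspace of operators $\cD=\kappa\partial_\theta+f+X$, where $X$ is an odd point of $(\lv_I\cap\g_{\ge0})[\theta]$. The unipotent supergroup $\cN_I$ with Lie superalgebra $\n_I[\theta]$ acts on $\cP_I$ by conjugation. By \eqref{eq:gauge}, the cocycles of charge $0$ in $\gr\tC_I$ are the $\cN_{I,\infty}$-invariant functions on $\cP_{I,\infty}$.

Choose a graded complement $\mathfrak u_I$ of $[f,\n_I]$ in $\lv_I\cap\g_{\ge0}$, and let $\cX_I\subset\cP_I$ be given by $X\in\mathfrak u_I[\theta]$. Conjugation by $\exp\zeta$, with $\zeta$ of degree $j$, adds $[\zeta,f]$ to the component of degree $j-\frac12$ and leaves the lower components unchanged. Since $\ad f$ is injective on $\n$, induction on $j$ shows that the action map $\cN_I\times\cX_I\to\cP_I$ is an isomorphism. Thus $\cX_I=\cP_I/\cN_I$, and the cocycles of charge $0$ in $\gr\tC_I$ form the ring $\cO(\cX_{I,\infty})$.

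We omit the index when $I=\Pi_{1/2}$. The inclusions $\cP_\emptyset\subset\cP_I\subset\cP$ induce morphisms
\[
\cX_\emptyset\longrightarrow\cX_I\longrightarrow\cX .
\]
We have $\cO(\cX_{\emptyset,\infty})=\gr V_0$, and pullback along the first morphism is the map induced by $\mu_I$ on symbols.

\subsection{The \'etale locus}
A point of the reduced space $\mathsf P_I$ is an operator $\cD=\kappa\partial_\theta+z+\theta x$ with $z\in\g_{\bar1}$ and $x\in\g_{\bar0}$. Modulo $\theta$, its square is
\[
y(\cD)=\tfrac12[z,z]+\kappa x\ \in\ \q_I\cap\g_{\bar0}.
\]
Let $\delta_I(\cD)$ be the ordinary determinant of $\ad y(\cD)$ on $\g/\q_I$. Let $\cU_I\subset\cX_I$ be the affine open subspace on which $\delta_I\ne0$. For $z=f$ and $x\in\h$ we have
\begin{equation}\label{eq:delta}
\delta_I=\prod_\beta\kappa\,\beta(x),
\end{equation}
where $\beta$ runs over the positive roots that are not roots of $\lv_I$. So $\cU_I$ is nonempty. Also $\cU_\emptyset$ maps into $\cU_I$, because $\delta_I$ divides $\delta_\emptyset$ on $\mathsf P_\emptyset$.

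\begin{lemma}\label{lem:etale}
The morphism $\cU_I\to\cX$ is \'etale.
\end{lemma}
\begin{proof}
Both groups act freely. So $\cP_I/\cN_I\to\cP/\cN$ is \'etale at $\cD$ exactly when
\[
\ad\cD:(\n/\n_I)[\theta]\longrightarrow\big(\g_{\ge0}/(\lv_I\cap\g_{\ge0})\big)[\theta]
\]
is bijective. Both sides are identified with $(\g/\q_I)[\theta]$. The square of this operator is $\CC[\theta]$-linear and equals $\ad y(\cD)$ modulo $\theta$. It is therefore invertible when $\delta_I(\cD)\ne0$.
\end{proof}

Choose linear coordinates on $\cX$. Let $\mathcal M$ be the set of monomials in the odd coordinates and in the positive order derivatives of all the coordinates. Then $\cO(\cX_\infty)=\bigoplus_{M\in\mathcal M}\cO(\mathsf X)M$.

An \'etale morphism $\cU\to\cX$ is determined by its reduction, so $\cU=\mathsf U\times_{\mathsf X}\cX$ canonically. Moreover $\cU_\infty=\cU\times_\cX\cX_\infty$. Hence
\begin{equation}\label{eq:expand}
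\cO(\cX_{I,\infty})\subset\cO(\cU_{I,\infty})=\bigoplus_{M\in\mathcal M}\cO(\mathsf U_I)\,M,
\end{equation}
and these expansions are compatible with $\cU_\emptyset\to\cU_I$. That morphism is \'etale by Lemma \ref{lem:etale}, hence dominant. We may therefore regard every $\cO(\mathsf U_I)$ as a subring of $\cO(\mathsf U_\emptyset)$, and every $\cO(\cX_{I,\infty})$ as a subring of $\gr V_0$.

\begin{proposition}\label{prop:symbols}
The map $\mu_I$ is injective and preserves the Li degree, and the symbols of the elements of $\mu_I(W_I)$ lie in $\cO(\cX_{I,\infty})$. Every element of $\cO(\cX_\infty)$ that is homogeneous for $\Delta$ and for the Li degree is the symbol of an element of $\mu_k(W)$.
\end{proposition}
\begin{proof}
The symbol of a nonzero $v\in W_I$ is a nonzero cocycle, so it lies in $\cO(\cX_{I,\infty})$. Its image in $\gr V_0$ is nonzero by \eqref{eq:expand}. This proves the first assertion.

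The space $\mathfrak u$ is dual to $\ker(\ad f)$. By (F1), the algebras $W$ and $\cO(\cX_\infty)$ then have the same dimension in each conformal weight. So the inclusion $\gr W\subset\cO(\cX_\infty)$ is an equality.
\end{proof}

\subsection{The intersection theorem}
By \eqref{eq:expand}, only a finite-dimensional and purely even statement remains. It is proved in Appendix \ref{app:descent}.

\begin{proposition}\label{prop:descent}
If $\cI$ is sufficient, then $\bigcap_{I\in\cI}\cO(\mathsf U_I)=\cO(\mathsf X)$.
\end{proposition}

\begin{theorem}\label{thm:main}
For every $\kappa\ne0$ and every sufficient family $\cI$,
\[
\mu_k\big(W^k(\bar\g,f)\big)=\bigcap_{I\in\cI}\mu_I(W_I).
\]
\end{theorem}
\begin{proof}
One inclusion is \eqref{eq:incl}. Conversely, let $v\ne0$ be an element of the right side of conformal weight $\Delta$. By Proposition \ref{prop:symbols}, its symbol lies in $\cO(\cX_{I,\infty})$ for all $I\in\cI$. Expand the symbol as $\sum_Mc_MM$ with $c_M\in\cO(\mathsf U_\emptyset)$. By \eqref{eq:expand}, each $c_M$ lies in every $\cO(\mathsf U_I)$, so it lies in $\cO(\mathsf X)$ by Proposition \ref{prop:descent}.

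Hence $v$ has the same symbol as some $w\in\mu_k(W)$ of conformal weight $\Delta$. The difference $v-w$ again lies in the right side, and it is either zero or of larger Li degree. The Li degree of a nonzero element is at most $\Delta$, so after finitely many steps we reach zero.
\end{proof}

Together with Lemma \ref{lem:suff}, this proves Theorem \ref{thm:A}.

\section{Free field realization at explicit levels}\label{sec:explicit}

The \emph{depth} $N=\Delta-\frac12\wt$ takes values in $\frac12\ZZ_{\ge0}$ and is preserved by $\dst$. The subcomplex of depth $0$ consists of the polynomials in the undifferentiated ghosts, so it is the Chevalley--Eilenberg complex of $\n$.

Call a homogeneous class in $H(\tC,\dst)$ \emph{singular} if it is nonzero and is killed by the following modes: $(J_a)_{(n)}$ and $(DJ_a)_{(n+1)}$ for all $a\in\g_0$ and $n\ge0$, and $(DJ_a)_{(0)}$ for the positive root vectors $a$ of $\g_0$.

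\begin{lemma}\label{lem:casimir}
A singular class of degree $\xi\in Q$ has depth $(\xi|\xi+2\rho)/2\kappa$.
\end{lemma}
\begin{proof}
By (F2) and (F3), the conformal vector of $C$ is $\dst$-cohomologous to some $L\in V_0$. On the cohomology, $L_{(0)}=\partial$ and $L_{(1)}=\Delta$.

By Kac and Todorov \cite{KT}, $V_0$ is the tensor product of the free fields $J_a$ and an affine vertex algebra with currents $\hat J_a$. It has a conformal vector $L^0$, which is the sum of the free field one and the Sugawara vector $\frac1{2\kappa}\sum_i:\!\hat J^i\hat J_i\!:$ formed with dual bases of $\g_0$. On a singular class of degree $\xi$, the operator $L^0_{(1)}$ acts by $(\xi|\xi+2\rho_0)/2\kappa$, where $\rho_0$ is the Weyl vector of $\g_0$.

Put $x=L-L^0$. It has conformal weight $2$, and $x_{(0)}=x_{(1)}=0$ on $V_0$. By skew-symmetry and a count of conformal weights, $x$ is killed by all nonnegative modes of the $J_a$ and $\hat J_a$, except that $(\hat J_a)_{(2)}x$ may be a multiple of the vacuum. The identity $2x=L^0_{(1)}x$ now gives $x=\partial\hat J_{h}$ for some $h\in\g_0$. Since the zero modes kill $x$, the element $h$ is central in $\g_0$, so $h\in\h$. Hence a singular class of degree $\xi$ has depth
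\[
\frac{(\xi|\xi)}{2\kappa}+\ell(\xi),\qquad\text{where}\quad\ell(\xi)=\frac{(\rho_0|\xi)}\kappa-\xi(h)+\frac{\xi(H)}2 .
\]
The function $\ell$ is linear. For $\alpha\in\Pi_0$ we have $\ell(\alpha)=(\alpha|\alpha)/2\kappa$. For $\alpha\in\Pi_{1/2}$, the class of $\phi^\alpha$ is singular, of degree $-\alpha$ and depth $0$, which gives the same formula. Therefore $\ell=(\rho|\cdot)/\kappa$.
\end{proof}

Let $Q_I^-=\ZZ\Pi_0-\ZZ_{\ge0}I$. All degrees occurring in $\tC_I$ lie in $Q_I^-$.

\begin{proposition}\label{prop:lift}
Suppose that $(\xi|\xi+2\rho)\notin\kappa\ZZ_{>0}$ for all $\xi\in Q_I^-$. Then $\mu_I(W_I)=\bigcap_{\alpha\in I}\ker S_\alpha$.
\end{proposition}
\begin{proof}
We first show that $H^1(\tC_I,\dst)$ vanishes in each weight $w\ge2$. Its weight $w$ part is a $V_0$-submodule of $H(\tC,\dst)$. If it is nonzero, then its component of least depth is finite-dimensional and contains a singular class. By Lemma \ref{lem:casimir} and the hypothesis, this class has depth $0$. But $H^1(\n)=(\n/[\n,\n])^*$ is concentrated in weight $1$, since $\g_{1/2}$ generates $\n$. This is a contradiction.

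Now let $v_0\in V_0$ be $\Delta$-homogeneous and killed by all $S_\alpha$ with $\alpha\in I$. Then $d_{f_I}v_0=-\dst v_1$ for some $v_1\in\tC_I$ of weight $1$. Suppose that $v_i$ has weight $i\ge1$ and satisfies $d_{f_I}v_{i-1}=-\dst v_i$. Then $d_{f_I}v_i$ is a $\dst$-cocycle of charge $1$ and weight $i+1\geq2$, so it equals $-\dst v_{i+1}$ for some $v_{i+1}$.

All the $v_i$ can be chosen of the same conformal weight $\Delta$, and then $v_i=0$ for $i>2\Delta$. The sum $\sum_iv_i$ lies in $W_I$ and is mapped to $v_0$. The opposite inclusion is the weight $1$ component of the cocycle equation.
\end{proof}

Combining this with Theorem \ref{thm:main}, we obtain the following result, which contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:screening}
Let $\cI$ be sufficient, and suppose that $(\xi|\xi+2\rho)\notin\kappa\ZZ_{>0}$ for all $I\in\cI$ and $\xi\in Q_I^-$. Then \eqref{eq:scr} holds.
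\end{theorem}
\begin{proof}
The right side of \eqref{eq:scr} contains $\mu_k(W)$. By Proposition \ref{prop:lift}, it is contained in $\mu_I(W_I)$ for every $I\in\cI$.
\end{proof}

\section{Application: principal SUSY W-algebras}\label{sec:principal}

\subsection{Reduction to the edges of the Dynkin diagram}
Let $f$ be principal and $\g\ne\osp(1|2)$. Then $\g_0=\h$ and all simple roots are odd of degree $\frac12$; the diagrams are listed in \cite[Section 6]{Song}. The algebra $V_0$ is the SUSY Heisenberg vertex algebra $\pi$ of $\h\simeq\h^*$. For a nondegenerate subspace $E\subset\h^*$, we write $\pi=\pi^E\otimes\pi^{E^\perp}$.

An \emph{edge} is a pair $I$ of distinct, non-orthogonal simple roots. Its span $E$ is nondegenerate, and $\lv_I=\lv_I'\oplus E^\perp$. Here $\lv'_I\simeq\ssl(2|1)$ if both roots are isotropic, and $\lv'_I\simeq\osp(3|2)$ otherwise. The coefficient of $f$ at each simple root is nonzero, because $\ad f$ is injective on $\n$. So $f_I$ is principal in $\lv_I'$, and
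\[
\mu_I(W_I)=W^E\otimes\pi^{E^\perp}.
\]
Here $W^E\subset\pi^E$ is the principal SUSY W-algebra of $\lv'_I$ for the restriction of the form $\kappa(\cdot|\cdot)$.

A simple root of $\g_{\bar0}$ has degree $1$. It is therefore either the sum of the two roots of an edge or twice a simple root. Every edge contains an isotropic root. So the edges form a sufficient family, and Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:principal}
For every $\kappa\ne0$, we have $\mu_k(W)=\bigcap_EW^E\otimes\pi^{E^\perp}$, where $E$ runs over the spans of the edges.
\end{corollary}

This includes $D(2,1;\alpha)$, and the algebra of $\osp(4|2)$ is no longer needed as a building block.

\subsection{Dual screening operators}
We write $\pi$ in components as
\[
b_x(z)b_y(w)\sim\frac{(x|y)}{(z-w)^2},\qquad\psi_x(z)\psi_y(w)\sim\frac{(x|y)}{z-w},\qquad x,y\in\h^*.
\]
Let $\pi_\lambda$ be the Fock module of highest weight $\lambda$, and let $e^x(z)$ be the bosonic vertex operators. We call $a=-\alpha/\nu$ the \emph{momentum} of the simple root $\alpha$. Up to a nonzero scalar, $S_\alpha$ is
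\[
S_a=\oint\psi_a(z)e^a(z)\,dz .
\]
This operator is defined on $\pi_\lambda$ whenever $(a|\lambda)\in\ZZ$.

For an edge $I=\{\alpha,\alpha'\}$ of isotropic roots, with momenta $a,a'$ and span $E$, put
\[
t_I=t=\frac{\kappa}{(\alpha|\alpha')}=\frac1{(a|a')},\qquad\eta=-t(a+a').
\]
Then $(\eta|a)=(\eta|a')=-1$ and $(\eta|\eta)=2t$. The next lemma is proved in Appendix \ref{app:dual}.

\begin{lemma}\label{lem:dual}
Assume $t>0$. Let $r\ge1$, and let $\lambda$ be such that $m:=-(\eta|\lambda)-(r-1)t$ is a positive integer. Then there is an operator $A:\pi_\lambda\to\pi_{\lambda+r\eta}$ which acts only on the tensor factor belonging to $E$, which creates oscillators only in directions in $E$, and which has the following properties.
\begin{enumerate}
\item Let $a''$ satisfy $(a''|\lambda)\in\ZZ$. If $a''\in\{a,a'\}$, or $(a''|\eta)=1$, or $a''\perp E$, then $A$ maps $\ker S_{a''}$ into $\ker S_{a''}$.
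\item If $\Phi\in\pi^E_\lambda$ is nonzero and contains no bosonic oscillators, then $A\Phi\ne0$.
\item If in addition $\lambda=-r\eta$ and $r(m-1)$ is odd, then $A\Phi\notin W^E$.
\end{enumerate}
\end{lemma}

\subsection{The exceptional levels}

\begin{theorem}\label{thm:exact}
Let $\g=\ssl(n+1|n)$ or $D(2,1;\alpha)$, let $f$ be principal, and let $\kappa\ne0$. Then \eqref{eq:scr} holds if and only if $t_I\notin\QQ_{>0}$ for every edge $I$.
\end{theorem}
\begin{proof}
All simple roots are isotropic. For an edge $I=\{\alpha,\alpha'\}$ and $\xi=-i\alpha-j\alpha'$ with $i,j\ge0$, we have $(\xi|\xi+2\rho)/\kappa=2ij/t_I$. So the condition is sufficient by Theorem \ref{thm:screening}.

Conversely, suppose that some edge has $t_I=t=p/q$ with $p,q$ positive integers. We construct a vector that is killed by all screening operators and does not lie in $\mu_k(W)$.

\emph{Step 1: a chain of edges.} For $D(2,1;\alpha)$, put $s=1$ and $I_1=I$. For $\ssl(n+1|n)$, the values $t_{I'}$ alternate in sign along the diagram. In this case, let $I_1,\dots,I_s$ be the edges with value $t$, in their natural order. They are pairwise disjoint.

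Let $E_i$ and $\eta_i$ be attached to $I_i$. Then $(\eta_i|\eta_{i+1})=-t$, and $\eta_i\perp\eta_j$ for $|i-j|>1$. The momentum $a''$ of a simple root outside $I_i$ satisfies $(a''|\eta_i)=1$ or $a''\perp E_i$. For $D(2,1;\alpha)$ this holds because the inner products on the three edges add up to zero. Put
\[
r_i=(s+1-i)(2q-1),\qquad\lambda_i=-\sum_{j\ge i}r_j\eta_j\qquad(1\le i\le s+1).
\]
Then $-(\eta_i|\lambda_i)-(r_i-1)t=t(r_i-r_{i+1}+1)=2p$ for $i\leq s$. Lemma \ref{lem:dual} thus provides operators $A_i:\pi_{\lambda_i}\to\pi_{\lambda_{i+1}}$, all with $m=2p$. Every momentum pairs integrally with every $\lambda_i$, so each $A_i$ preserves the common kernel of the screening operators. Note that $\lambda_{s+1}=0$.

\emph{Step 2: an initial vector.} For a momentum $a$, put $n_a=(a|\lambda_1)\in\ZZ$. We claim that $n_a+n_{a'}\ge0$ on every edge. On $I_i$, this sum is $2r_i-r_{i-1}-r_{i+1}$ with $r_0:=0$, which is positive for $i=1$ and zero for $i>1$. On any other edge the sum is zero, since $a+a'$ is then proportional to a root of a different simple factor of $\g_{\bar0}$.

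It follows that the modes $(\psi_a)_{(n)}$ with $n\ge n_a$, taken over all momenta $a$, anticommute and square to zero. All but finitely many of them kill the highest weight vector $|\lambda_1\rangle$. Apply the remaining ones in turn, omitting any that would give zero. This produces a nonzero vector $u_1\in\pi_{\lambda_1}$ without bosonic oscillators which all these modes kill. Then $\psi_a(z)e^a(z)u_1$ is regular at $z=0$, so $S_au_1=0$ for every $a$.

Set $u_{i+1}=A_iu_i$. The vector $v=u_{s+1}\in\pi$ is killed by all screening operators.

\emph{Step 3: $v\notin\mu_k(W)$.} The bosonic oscillators of $u_i$ have directions in $E'=E_1+\dots+E_{i-1}$. Since $E'\cap E_i=0$, the orthogonal projection $E'\to E_i^\perp$ is injective.

Suppose $u_i\ne0$, and let $l$ be the largest conformal weight carried by the bosonic oscillators in a monomial of $u_i$. Write $u_i$ in $\pi^{E_i}_{\lambda_i}\otimes\pi^{E_i^\perp}_{\lambda_i}$, and take the component in which the bosons of the second factor carry conformal weight $l$. It is obtained from the top part of $u_i$ by projecting each bosonic oscillator to $E_i^\perp$. So it is nonzero, and it has no bosonic oscillators in the first factor.

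Hence some linear form on the second factor sends $u_i$ to a nonzero vector $\Phi_i$ without bosonic oscillators. The same form sends $u_{i+1}$ to $A_i\Phi_i$. By Lemma \ref{lem:dual}(2) and induction, all $u_i$ are nonzero.

Finally, suppose $v\in\mu_k(W)$. Then $v\in W^{E_s}\otimes\pi^{E_s^\perp}$ by \eqref{eq:incl}, so $A_s\Phi_s\in W^{E_s}$. But $\lambda_s=-r_s\eta_s$, and $r_s(m-1)=(2q-1)(2p-1)$ is odd. This contradicts Lemma \ref{lem:dual}(3).
\end{proof}

In the standard normalization, $\kappa=k+1$ for $\ssl(n+1|n)$. Among non-critical levels, \eqref{eq:scr} therefore fails for $\ssl(2|1)$ exactly when $k+1\in\QQ_{>0}$, and for $n\ge2$ exactly when $k\in\QQ$.

\begin{remark}
The bound $|I|\le2$ in Theorem \ref{thm:A} cannot be lowered. For $\ssl(2|1)$, Proposition \ref{prop:lift} gives $\mu_{\{\alpha\}}(W_{\{\alpha\}})=\ker S_\alpha$ for both simple roots and every $\kappa\ne0$. The intersection of these two algebras is larger than $\mu_k(W)$ whenever $t\in\QQ_{>0}$.
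\end{remark}

\appendix
\section{Two technical proofs}

\subsection{Proof of Proposition \ref{prop:descent}}\label{app:descent}
The statement is trivial if $\Pi_{1/2}\in\cI$, so we may assume $\g\ne\mathfrak{psl}(2|2)$. Let $G$ be the adjoint group of $\g_{\bar0}$, and let $\mathsf W$ be its Weyl group. Let $P$ and $P_I^-$ be the parabolic subgroups corresponding to the even parts of $\g_{\ge0}$ and $\q_I$. Let $N_{\bar0}$ be the unipotent radical of $P$.

Since $\kappa\ne0$, we may use $(z,y)$ as coordinates on $\mathsf P$:
\[
\mathsf P=\{(z,y):\ z\in f+(\g_{\ge0})_{\bar1},\ \ y\in\tfrac12[f,f]+[f,z_0]+(\g_{\ge0})_{\bar0}\},
\]
where $z_0$ is the component of $z$ in $\g_0$. The reduced group $\mathsf N$ is generated by $N_{\bar0}$ and $\exp(\theta\n_{\bar1})$. The first acts on $z$ and $y$ by the adjoint action. The second translates $z$ by arbitrary elements of $\n_{\bar1}$ and fixes $y$.

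\emph{Step 1: irreducibility.} Since $[f,\g_0]=\g_{-1/2}$, the map $y$ is an affine-linear surjection from $\mathsf P$ onto $\frac12[f,f]+(\g_{\ge-1/2})_{\bar0}$. The latter space is isomorphic, through the adjoint action, to the product of $N_{\bar0}$ and the Slodowy slice at $\frac12[f,f]$ \cite[Lemma 2.1]{GG}. The adjoint quotient map from a Slodowy slice to $\h/\mathsf W$ is faithfully flat with irreducible fibres \cite[Section 5]{Pre}. Hence the same is true of the composite $\chi:\mathsf P\to\h/\mathsf W$. In particular, the base change of $\chi$ to any irreducible variety is irreducible.

Let $\h^\circ\subset\h$ be the complement of the kernels of all roots, even and odd. Put $\mathsf P^\circ=\chi^{-1}(\h^\circ/\mathsf W)$ and
\[
Z=\{(\cD,B):\ \cD\in\mathsf P^\circ,\ B\subset G\text{ a Borel subgroup},\ y(\cD)\in\operatorname{Lie}B\}\simeq\mathsf P\times_{\h/\mathsf W}\h^\circ .
\]
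Then $Z$ is an irreducible Galois covering of $\mathsf P^\circ$ with group $\mathsf W$. Write $P_I(B)$ for the conjugate of $P_I^-$ that contains $B$. A simple reflection in a root of $\lv_I$ does not change $P_I(B)$.

\emph{Step 2: a map to $\mathsf U_\emptyset$.} Let $Z'\subset Z$ be the open set on which $P_\emptyset(B)$ is opposite to $P$. It surjects onto $\mathsf P^\circ$. Indeed, for any maximal torus, the big cells centred at its fixed points cover $G/P$; we apply this to the centralizer of $y(\cD)$.

On $Z'$ we have $P_\emptyset(B)=uP_\emptyset^-u^{-1}$ for a unique $u\in N_{\bar0}$. Apply $u^{-1}$ to $\cD$, and then the unique translation that moves $z$ into $f+\g_0$. The resulting point has $\kappa x=y-\frac12[z,z]\in\g_{\le0}\cap\g_{\ge0}$, so it lies in $\mathsf P_\emptyset\cap\mathsf P^\circ\subset\mathsf U_\emptyset$. This defines an $\mathsf N$-invariant morphism $\varpi:Z'\to\mathsf U_\emptyset$. It is dominant, since $\varpi(\cD,B)=\cD$ when $\cD\in\mathsf P_\emptyset$ and $B\subset P_\emptyset^-$.

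We claim that if $(\cD,B),(\cD,B')\in Z'$ and $P_I(B)=P_I(B')$, then $\varpi(\cD,B)$ and $\varpi(\cD,B')$ have the same image in $\mathsf X_I$. By $\mathsf N$-invariance, we may assume that $\cD\in\mathsf P_\emptyset$ and $B\subset P_\emptyset^-$. The element $u$ attached to $B'$ then normalizes $P_I^-$, so $u\in N_{\bar0}\cap P^-_I\subset\mathsf N_I$. Thus $u^{-1}\cD\in\mathsf P_I$, and the subsequent translation also lies in $\mathsf N_I$. This proves the claim.

\emph{Step 3: descent.} Let $c\in\bigcap_{I\in\cI}\cO(\mathsf U_I)$. By Step 2 and condition (a), the rational function $c\circ\varpi$ on $Z$ is invariant under all simple reflections. It therefore descends to an $\mathsf N$-invariant rational function $\bar c$ on $\mathsf P$. We may view $\bar c$ as a rational function on $\mathsf X$, and its pullback to each $\mathsf U_I$ is $c$.

A rational function is regular at a point if its pullback under an \'etale map is regular at some preimage of that point. So $\bar c$ is regular on the $\mathsf N$-saturation of $\mathsf U_I$ for every $I\in\cI\cup\{\emptyset\}$. By Step 2, it is regular on $\mathsf P^\circ$.

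\emph{Step 4: absence of poles.} For a root $\beta$, let $\Gamma_\beta\subset\mathsf P$ be the preimage under $\chi$ of the image of $\ker\beta$ in $\h/\mathsf W$. By Step 1, it is an irreducible hypersurface. These hypersurfaces cover $\mathsf P\setminus\mathsf P^\circ$. Since $\mathsf P$ is an affine space, it suffices to find one point on each $\Gamma_\beta$ at which $\bar c$ is regular.

Every even root is $\mathsf W$-conjugate to a simple root of $\g_{\bar0}$. Twice a non-isotropic odd root is an even root. The isotropic roots form a single $\mathsf W$-orbit up to sign, as one sees from the list of root systems. By (a) and (b), we may therefore assume that $\beta$ is a root of $\lv_I$ for some $I\in\cI$.

Since $\g\neq\mathfrak{psl}(2|2)$, every root proportional to $\beta$ on $\h$ is then a root of $\lv_I$. Take $z=f$ and $x\in\ker\beta$ generic. This point lies on $\Gamma_\beta$, and $\delta_I\ne0$ there by \eqref{eq:delta}. So $\bar c$ is regular at this point by Step 3. Hence $\bar c\in\cO(\mathsf X)$. \qed

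\subsection{Proof of Lemma \ref{lem:dual}}\label{app:dual}
The field $j=t:\!\psi_a\psi_{a'}\!:$ satisfies $j(z)j(w)\sim(z-w)^{-2}$. Its zero mode counts $\psi_a$ with charge $1$ and $\psi_{a'}$ with charge $-1$. Put
\[
\sigma=\ :\!(b_a+j)e^\eta\!:,\qquad\sigma'=\ :\!(b_{a'}-j)e^\eta\!:,\qquad\text{so that}\quad\sigma+\sigma'=-t^{-1}\partial e^\eta .
\]
Exchanging $a$ and $a'$ exchanges $\sigma$ and $\sigma'$.

\emph{Construction of $A$.} With $B=b_a+j$, Wick's theorem gives
\[
\sigma(z)\sigma(w)=(z-w)^{2t}:\!\Big(B(z)B(w)+\frac{B(z)-B(w)}{z-w}\Big)e^\eta(z)e^\eta(w)\!: .
\]
The expression in parentheses is regular at $z=w$. Consequently, on $\pi_\lambda$,
\[
\sigma(z_1)\cdots\sigma(z_r)=\prod_{i<l}(z_i-z_l)^{2t}\prod_iz_i^{(\eta|\lambda)}\;T(z_1,\dots,z_r),
\]
where the matrix elements of $T$ are Laurent polynomials. For any $\lambda$ with $m\in\mathbb Z$, define
\[
A=\int_{|z_i|=1}\ \prod_{i<l}|z_i-z_l|^{2t}\,(z_1\cdots z_r)^{-m}\,T(z_1,\dots,z_r)\prod_i\frac{dz_i}{2\pi\sqrt{-1}} .
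\]
Away from the diagonals, the integrand is a locally constant multiple of $\sigma(z_1)\cdots\sigma(z_r)$. Define $A'$ in the same way from $\sigma'$.

We claim that $A'=(-1)^rA$. For large $t$, all mixed products of $\sigma$, $\sigma'$ and $e^\eta$ vanish to high order on the diagonals. We may then replace $\sigma'$ by $-\sigma$ one variable at a time, because the total derivatives integrate to zero. Now fix $r$, $m$ and $(a|\lambda)$, and let $t$ vary. In the monomial basis, the matrix elements of $A$ and $A'$ are analytic for $\operatorname{Re}t>0$. So the identity holds for all $t>0$.

\emph{Proof of (1).} We have
\[
\psi_a(w)e^a(w)\,\sigma(z)=\frac1{w-z}:\!\Big(\psi_a(w)b_a(z)+t\,\psi_a(w)\psi_a(z)\psi_{a'}(z)-\frac{\psi_a(z)}{w-z}\Big)e^a(w)e^\eta(z)\!: .
\]
At $w=z$, the residues of the first and third terms cancel, and the second term has residue zero. So $S_a$ commutes with $\sigma(z)$ up to sign.

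If $(a''|\eta)=1$, the exponentials contribute a factor $w-z$. Each term of $\sigma$ allows at most one further contraction, which has a simple pole. So the product is regular, and $S_{a''}$ commutes with $\sigma(z)$ up to sign. The case $a''\perp E$ is clear. In each case we get $S_{a''}A=\pm AS_{a''}$. For $a''=a'$, apply the first case to $A'$.

\emph{Proof of (2).} The current $\mathsf J=j+t(b_a-b_{a'})$ has regular products with $\sigma$, so its modes commute with $A$. On vectors without bosonic oscillators, the modes $\mathsf J_{(n)}$ with $n\ge0$ act as $j_{(n)}$, up to a constant for $n=0$. By the boson--fermion correspondence, a polynomial in these modes takes $\Phi$ to a vector
\[
\Phi_R=(\psi_a)_{(-R)}\cdots(\psi_a)_{(-1)}|\lambda\rangle,\qquad R\geq0,
\]
or to the analogous vector built from $a'$. Since $A'=\pm A$, it is enough to treat $\Phi_R$.

Put $x_1=(b_a)_{(-1)}$, $x_2=(b_{a'})_{(-1)}$ and $x=(b_\eta)_{(-1)}=-t(x_1+x_2)$. Let $\mathsf p(x_1,x)$ be the coefficient in $A\Phi_R$ of the fermionic monomial of $\Phi_R$, after all higher bosonic oscillators are set to zero. It is homogeneous of degree $rm$, and its degree in $x_1$ is at most $r$. The term of degree $r$ in $x_1$ arises only when each factor $\sigma(z_i)$ contributes $x_1$. Hence
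\begin{equation}\label{eq:lead}
\mathsf p=C\,x_1^rx^{r(m-1)}+(\text{terms of higher order in }x),
\end{equation}
where $C$ is a positive multiple of
\[
\int_{|z_i|=1}\prod_{i<l}|z_i-z_l|^{2t}\;\overline{(z_1\cdots z_r)^{m-1}}\;(z_1+\dots+z_r)^{r(m-1)}\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\]

The Jack polynomials with parameter $1/t$ are orthogonal for this measure, and $(z_1\cdots z_r)^{m-1}$ is one of them. By the Pieri rule, every Jack polynomial of degree $n$ in $r$ variables occurs in $(z_1+\dots+z_r)^n$ with a positive coefficient \cite[VI.6 and VI.10]{Mac}. So $C>0$, which proves (2).

\emph{Proof of (3).} The algebra $W^E$ is the $N=2$ superconformal algebra in its usual free field realization. Its generators are $\mathsf J$ and
\[
G^+=b_{a'}\psi_a-\partial\psi_a,\qquad G^-=b_a\psi_{a'}-\partial\psi_{a'},\qquad L=t\,b_ab_{a'}+(\text{terms containing }\partial).
\]
Indeed, these fields are killed by $S_a$ and $S_{a'}$, so they lie in $W^E$ for irrational $t$ by Theorem \ref{thm:screening}. They lie in $W^E$ for all $t\neq0$ by continuity, because the graded dimension of $W^E$ does not depend on $t$. Their symbols are
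\[
t(x_1-x_2)+t\psi_a\psi_{a'},\qquad x_2\psi_a,\qquad x_1\psi_{a'},\qquad tx_1x_2 .
\]
The Jacobian of these four functions is generically invertible, so they generate a free differential algebra. By (F1) this algebra has the same character as $W^E$, so it is all of $\gr W^E$.

Suppose that $A\Phi\in W^E$. Since $\mathsf J\in W^E$, the reduction in the proof of (2) allows us to assume that $A\Phi_R\in W^E$. This vector has charge $R$. The least Li degree possible in charge $R$ is $R(R-1)/2$, which is the Li degree of the monomials counted by $\mathsf p$. So $\mathsf p$ can be read off from the symbol of $A\Phi_R$.

In this charge and Li degree, $\gr W^E$ is spanned by the symbols of
\[
\mathsf J^iL^l\,G^+\partial G^+\cdots\partial^{R-1}G^+ .
\]
For $R=0$ one must add the multiples of $G^+G^-$, which do not contribute to $\mathsf p$. Hence $\mathsf p$ is $x_2^R$ times a polynomial in $x_1-x_2$ and $x_1x_2$, that is, in $x_1-x_2$ and $x^2$. It therefore vanishes to even order along $x=0$. But by \eqref{eq:lead} the order is $r(m-1)$, which is odd. This contradiction proves (3). \qed

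\begin{thebibliography}{CKLSS}
\bibitem[AFN]{AFN} D. Adamovi\'c, B. Feigin, S. Nakatsuka, \emph{Center of the affine $\mathfrak{gl}_{n|1}$ at the critical level and pseudo-differential operators}, arXiv:2601.21850.
\bibitem[AMOS]{AMOS} H. Awata, Y. Matsuo, S. Odake, J. Shiraishi, \emph{Excited states of the Calogero--Sutherland model and singular vectors of the $W_N$ algebra}, Nuclear Phys. B 449 (1995).
\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Instanton moduli spaces and W-algebras}, Ast\'erisque 385 (2016).
\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song, U. R. Suh, \emph{Universal $2$-parameter $\mathcal N=2$ supersymmetric $\mathcal W_\infty$-algebra}, arXiv:2604.20750.
\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).
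\bibitem[GG]{GG} W. L. Gan, V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
\bibitem[Ge1]{Gen17} N. Genra, \emph{Screening operators for W-algebras}, Selecta Math. 23 (2017).
\bibitem[Ge2]{Gen20} N. Genra, \emph{Screening operators and parabolic inductions for affine W-algebras}, arXiv:1806.04417.
\bibitem[GSS]{GSS} N. Genra, A. Song, U. R. Suh, \emph{Principal SUSY and nonSUSY W-algebras and their Zhu algebras}, preprint (2025).
\bibitem[KT]{KT} V. Kac, I. Todorov, \emph{Superconformal current algebras and their unitary representations}, Comm. Math. Phys. 102 (1985).
\bibitem[Ko]{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[Li]{Li} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).
\bibitem[LS]{LS} A. Litvinov, L. Spodyneiko, \emph{On W algebras commuting with a set of screenings}, J. High Energy Phys. (2016).
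\bibitem[Ma]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[MRS]{MRS} A. Molev, E. Ragoucy, U. R. Suh, \emph{Supersymmetric W-algebras}, Lett. Math. Phys. 111 (2021).
\bibitem[Na]{Nak} S. Nakatsuka, \emph{On Miura maps for W-superalgebras}, arXiv:2005.10472.
\bibitem[Pr]{Pre} A. Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170 (2002).
\bibitem[ST]{ST} A. M. Semikhatov, I. Yu. Tipunin, \emph{Logarithmic $\widehat{s\ell}(2)$ CFT models from Nichols algebras. 1}, arXiv:1301.2235.
\bibitem[So]{Song} A. Song, \emph{Free field realization of supersymmetric W-algebras}, arXiv:2404.05275.
\bibitem[Su]{Suh} U. R. Suh, \emph{Structures of (supersymmetric) classical W-algebras}, J. Math. Phys. 61 (2020).
\bibitem[Ta]{Tan} N. Tanabe, \emph{Free-field realizations of $\mathcal N=1$ supersymmetric W-algebras associated with Lie superalgebras $B(n-1,n)$ and $B(n,n)$}, arXiv:2610.27853.
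\end{thebibliography}

\end{document}
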